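\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\Dyes}{\mathcal{D}_{\yes}}
\newcommand{\Dno}{\mathcal{D}_{\no}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Testing Sumsets is Nearly as Hard as Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many membership queries are needed to tell whether a set $S\sse\F_2^n$ has the form $A+A$ or is $\eps$-far from all such sets? The previous bounds were $\Omega(2^{n/2})$ and the trivial $2^n$. We show that for a sufficiently small constant $\eps$ the answer is $2^{(1-o(1))n}$: even adaptive testers with two-sided error need $2^{n-O(\sqrt n)}$ queries. We also give the first tester that makes $o(2^n)$ queries. It makes $O(2^n/(\eps^2n))$ queries, is non-adaptive, and has one-sided error. For constant $\eps\le 0.1$ this is optimal up to a constant factor among one-sided testers. For small constant $\eps$ it is optimal up to a $\mathrm{poly}(n)$ factor among non-adaptive testers.
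\end{abstract}

\section{Introduction}

A set $S$ in an abelian group is a \emph{sumset} if $S=A+A=\{a+b:a,b\in A\}$ for some set $A$, which we call a \emph{root} of $S$. Much of additive combinatorics asks what the size of $A+A$ reveals about $A$. Less is known about how to tell that a given set is a sumset at all, a question of Granville recorded in \cite{CL07}. Abboud, Fischer, Safier and Wallheimer \cite{AFSW25} showed that the exact problem is NP-complete. On the combinatorial side, Alon \cite{Alo07} proved that every subset of $\F_2^n$ with a sufficiently small complement is a sumset. Alon and Zamir \cite{AZ24} proved that the number of sumsets in $\F_2^n$ is asymptotic to $(2^n-1)2^{2^{n-1}}$.

Following work on estimating the size of a sumset \cite{DNS22}, Chen, Nadimpalli, Randolph, Servedio and Zamir \cite{CNRSZ} introduced the property testing version of the question. They proved that $\Omega(2^{n/2})$ queries are necessary, which is the best earlier bound that we know of. They also showed that a randomly perturbed set can be certified not to be a sumset with $2^{n/2}\cdot\mathrm{poly}(n)$ queries. They asked whether certificates of this size exist for every set that is far from being a sumset, and whether any tester makes $o(2^n)$ queries. They suggested, cautiously, that the complexity of testing might be nearer to $2^{n/2}$ than to $2^n$.

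\subsection{This Work}

We consider two problems. In both, the set $S\sse\F_2^n$ is given by a membership oracle.
\begin{enumerate}
\item An \emph{$\eps$-tester} must accept with probability at least $9/10$ if $S$ is a sumset. It must reject with probability at least $9/10$ if $S$ is \emph{$\eps$-far}, meaning that $|S\triangle(A+A)|\ge\eps2^n$ for all $A$. It is \emph{one-sided} if it never rejects a sumset, and \emph{non-adaptive} if its queries do not depend on the answers.
\item A \emph{$0$-certificate} for $S$ is a set $Q$ such that no $A$ satisfies $(A+A)\cap Q=S\cap Q$. We ask how small a $0$-certificate can be found when $S$ is $\eps$-far. A one-sided tester may reject only if its queries form a $0$-certificate.
\end{enumerate}

\medskip\noindent{\bf A Nearly Linear Lower Bound.}
Our main result raises the exponent from $n/2$ to $n-o(n)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ such that every $\eps$-tester for sumsets in $\F_2^n$ makes at least $2^{n-O(\sqrt n)}$ queries. This includes adaptive testers with two-sided error.
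\end{theorem}

\noindent{\bf Tight Bounds for Refutation and One-Sided Testing.}
Nevertheless, a tester does not need a constant fraction of the input.

\begin{theorem}\label{thm:one-sided}
(1) For every $\eps\in(0,1]$ there is a non-adaptive one-sided $\eps$-tester that makes $O(2^n/(\eps^2n))$ queries. In particular, every $\eps$-far set has a $0$-certificate of this size.
(2) For all large $n$ there is a $0.1$-far set all of whose $0$-certificates have size $\Omega(2^n/n)$.
\end{theorem}

Thus one-sided testing has query complexity $\Theta(2^n/n)$ for every fixed $\eps\le0.1$. Part (2) answers the first question of \cite{CNRSZ} negatively, and Part (1) answers the second positively.

\medskip\noindent{\bf A Near-Optimal Bound for Non-Adaptive Testing.}
Without adaptivity, two-sided error saves at most a polynomial factor in $n$.

\begin{theorem}\label{thm:nonadaptive}
There is an absolute constant $\eps>0$ such that every non-adaptive $\eps$-tester makes $\Omega(2^n/n^{12})$ queries.
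\end{theorem}

\subsection{Technical Overview}

The lower bound of \cite{CNRSZ} hides one random shift, which a tester can find by making two queries collide. We hide about $\sqrt n$ shifts $t_j$. There is a secret random function $\phi$ with values in $\F_2^d$, and the $j$-th part of the input displays the bits $\ip{v_j}{\phi(z+t_j)}$. Any $r$ of the vectors $v_j$ are linearly independent, so these bits look uniform until $r+1$ queries collide. The price is that each bit is repeated $2^{O(r)}$ times. Balancing this against the collision bound gives $r=\Theta(\sqrt n)$.

The main difficulty is to show that the input is far from all sumsets when the displayed bits are truly uniform. Repetition leaves too little entropy for a counting argument, and it really does help to produce sumsets. For example, $S'\times V$ is close to the sumset of $(S'\times\{0\})\cup(\{0\}\times V)$ whenever the subspace $V$ has large dimension and codimension. We overcome this in two steps. First, a general reduction lets us prescribe a system of equations $X_a+X_b=S_{ab}$ whose unknowns are confined to subspaces. (The reduction of \cite{AFSW25} also restricts the root and hides unwanted sums; ours must in addition preserve distance.) Second, we design an equation that forces every approximate solution to contain many large pieces of the intended shape, while revealing nothing about the shifts.

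Our tester queries a random set of density about $1/n$. Using the triangle removal lemma of Fox and Lov\'asz \cite{FL17}, we show that $A+A$ is essentially $A+T$ for a very small set $T$, over which we can take a union bound. For fixed $T$, a greedy covering argument finds many points of $S$ that lie only in translates of $T$ which protrude significantly from $S$. Harris's inequality then shows that, for some such point, the sample rules out every translate through it.

Theorem~\ref{thm:nonadaptive} combines our reduction with moment matching, as in the lower bound for counting distinct elements \cite{RRSS09}.

\subsection{Discussion}

We have not determined the lower-order term for testers that are both adaptive and two-sided. Their complexity lies between $2^{n-O(\sqrt n)}$ and $O(2^n/n)$, and closing this gap is the main remaining problem. The constants $\eps$ in Theorems~\ref{thm:main} and~\ref{thm:nonadaptive} are far smaller than the value $0.0125$ of \cite{CNRSZ}, and we do not know whether the same bounds hold at that distance. Finally, we bound only the number of queries made by our tester, and not its running time.

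\section{Preliminaries}

Throughout, $N=2^n$ and $n$ is sufficiently large. For subsets of an $\F_2$-vector space $G$ we put $\dist(A,B)=|A\triangle B|/|G|$. We write $H$ for the binary entropy function. For $\alpha\le1/2$, an $m$-element set has at most $2^{H(\alpha)m}$ subsets of size at most $\alpha m$.

We use two standard inequalities. McDiarmid's inequality concerns a function of independent variables that changes by at most $c_i$ when the $i$-th variable changes. It says that each tail at distance $t$ from the mean has probability at most $\exp(-2t^2/\sum_i c_i^2)$. Harris's inequality says that increasing events in a product space are non-negatively correlated. We also need two published results.

\begin{theorem}[{\cite[Theorem 1]{FL17}}, with the exponent rounded up]\label{thm:removal}
Let $0<\eta<1$ and $X,Y,Z\sse\F_2^n$. Suppose that $x+y+z=0$ has fewer than $(\eta/3)^{14}N^2$ solutions in $X\times Y\times Z$. Then all solutions can be destroyed by deleting at most $\eta N$ elements from $X\cup Y\cup Z$.
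\end{theorem}

\begin{theorem}[\cite{CNRSZ,AZ24}]\label{thm:count}
There are at most $2^{N/2+O(n^2)}$ sumsets in $\F_2^n$.
\end{theorem}

For two-sided lower bounds we use Yao's principle. It suffices to give a distribution $\Dyes$ on sumsets and a distribution $\Dno$ that is $\eps$-far with probability $1-o(1)$, such that the transcripts of any deterministic algorithm with few queries are within total variation distance $0.1$.

\section{From Sum Systems to Sumsets}

\begin{definition}
A \emph{sum system} over $G$ consists of subspaces $D_1,\dots,D_k$ of $G$, a set $\mathcal P$ of two-element subsets of $[k]$, and a \emph{target} $S_{ab}\sse G$ for each $\{a,b\}\in\mathcal P$. A \emph{$\delta$-solution} is a choice of sets $X_a\sse D_a$ such that $\dist(X_a+X_b,S_{ab})\le\delta$ for all $\{a,b\}\in\mathcal P$. An \emph{exact solution} is a $0$-solution in which every $X_a$ is nonempty.
\end{definition}

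\begin{lemma}\label{lem:reduction}
For all $k$ and $\mathcal P$ there are constants $m,n_0$ with the following property. Suppose that each $D_a$ has dimension at least $n_0$, and either equals $G$ or has codimension at least $n_0$. Then there are a set $S^\circ\sse\F_2^m\times G$ and distinct points $\gamma_{ab}\in\F_2^m$, none of which depend on the targets, such that the following holds. Let $S$ equal $\{\gamma_{ab}\}\times S_{ab}$ on each $\{\gamma_{ab}\}\times G$, and agree with $S^\circ$ elsewhere.
\begin{enumerate}
\item If the system has an exact solution, then $S$ is a sumset.
\item If $0<\delta\le1$ and the system has no $\delta$-solution, then $S$ is $2^{-m}\delta$-far.
\end{enumerate}
\end{lemma}

The idea is to include a random set $R$ that is much larger than $G$. Every approximate root must contain most of a translate of $R$, and this restricts where its other elements can lie.

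\begin{proof}
Put $\mu=2^{-k-3}$, $\eta=\mu/20$ and $L=4^k+1$. We take $s$ large in terms of $k$, and then $n_0$ large in terms of $s$.

\medskip\noindent{\bf The ambient space.}
Let $\Sigma=\F_4^s$ and $\Omega=(\F_4\setminus\{0\})^s$. For $a\in[k]$ let $\Sigma_a$ be the $a$-th coordinate axis of $\Sigma$, and let $\Sigma_0=\{0\}$. We work in $\Gamma\times\Sigma\times G$, with $\Gamma$ defined below, so that $\F_2^m=\Gamma\times\Sigma$. We call $\gamma\in\Gamma$ a \emph{label}, and we call the coset $\{(\gamma,\sigma)\}\times G$ the \emph{cell} $(\gamma,\sigma)$. For a set $A$, let $A_\gamma\sse\Sigma\times G$ be its slice at label $\gamma$.

Start with independent labels $e_0,\dots,e_k$. Consider the cells $(e_a+e_b,\sigma)$ with $0\le a<b\le k$ and $\sigma\in\Sigma_a+\Sigma_b$. Those with $\{a,b\}\in\mathcal P$ and $\sigma=0$ are the \emph{target cells} $\gamma_{ab}$, and the others are \emph{covered cells}. For each covered cell $c=(\gamma,\sigma)$, introduce a new basis vector $e_c$ and two \emph{helper cells}, $(e_c,0)$ and $(e_c+\gamma,\sigma)$. Their sum is $c$.

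Let $\Gamma$ be the span of all these basis vectors. Its dimension does not depend on $s$. Let $\Lambda$ consist of $e_0,\dots,e_k$ and the labels of the helper cells. These labels are distinct and have odd weight, so no two of them sum to an element of $\Lambda$.

\medskip\noindent{\bf The set $R$.}
If $D_a=G$, let $M_a=G$. Otherwise let $M_a$ contain each coset of $D_a$ independently with probability $1/2$. Put $M=\bigcap_aM_a$. We can fix an outcome in which
\begin{equation}\label{eq:M}
|M|\ge\mu|G|,\qquad |(M+g)\setminus M_a|\ge\mu|G|\quad\text{for all $a$ and all $g\notin D_a$.}
\end{equation}
Indeed, by McDiarmid's inequality, with high probability $\bigcap_{b\ne a}M_b$ has density at least $2^{-k}$ for each $a$. Given such a choice of the $M_b$, the density of $(M+g)\setminus M_a$ has mean at least $2\mu$. It falls below $\mu$ with probability $\exp(-\Omega(\mu^2|G/D_a|))$, and there are only $|G/D_a|$ classes of $g$. The first bound in \eqref{eq:M} follows from the second, unless every $D_a=G$, in which case it is trivial.

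Choose $M'\sse M$ with $M'+D_a=M+D_a$ for all $a$ and with $|M'|\le k2^{-n_0}|G|$. Put $P=\Omega\times M$, so that $|P|\ge\mu3^s|G|$. In particular $|G|\le\eta|P|$. Let $R$ contain $\Omega\times M'$, and contain each other point of $P$ independently with probability $1/2$. We fix an outcome with the following properties.
\begin{itemize}
\item[(R1)] $(1/2-\eta)|P|\le|R|\le(1/2+\eta)|P|$.
\item[(R2)] Let $x\in\Sigma\times G$, and let $F$ be one of the sets $(\Omega+\Sigma_a)\times M_a$ or $(\Omega+\sigma)\times G$. If $|(P+x)\setminus F|\ge\mu|P|$, then $|(R+x)\setminus F|\ge\mu|P|/3$.
\item[(R3)] If all slices of $A$ have size at most $L|G|$, then $|(A+A)_{e_0}\triangle R|>|G|$.
\item[(R4)] If $|A''|\le L|G|$ and $|(A'+A'')\triangle R|\le|G|$, then $|A'|>(1/2-\eta)|P|$.
\end{itemize}
Properties (R1) and (R2) hold with high probability by concentration and a union bound. For the other two, note that $\Sigma\times G$ has $2^{O(s|G|)}$ subsets of size at most $L|G|$, where the implied constant depends only on $k$. So only $2^{O(s|G|)}$ sets $R$ violate (R3).

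If $R$ violates (R4), pick $t\in A''$. Then $|(A'+t)\setminus P|\le|G|$. The set $R$ is determined by $A''$, $t$, $(A'+t)\cap P$, $(A'+t)\setminus P$ and $(A'+A'')\triangle R$. This leaves at most $2^{H(1/2-\eta)|P|+O(s|G|)}\le2^{(1-\eta^2)|P|}$ possibilities. But $R$ is uniform over at least $2^{(1-\eta^2/2)|P|}$ sets, so (R3) and (R4) also hold with high probability.

\medskip\noindent{\bf The set $S^\circ$, and Item 1.}
Given nonempty sets $X_a\sse D_a$, let $A(X)$ consist of all the helper cells together with the slices
\[
A(X)_0=R,\qquad A(X)_{e_0}=\{(0,0)\},\qquad
A(X)_{e_a}=(\{0\}\times X_a)\cup\big((\Sigma_a\setminus\{0\})\times D_a\big)\quad(a\in[k]).
\]
We list the sums that occur in $A(X)+A(X)$, using the fact that every element of $\F_4$ is a sum of two nonzero elements.
\begin{itemize}
\item For $a\in[k]$, the slice at $e_a$ added to itself gives $\Sigma_a\times D_a$. Added to $R$ it gives $(\Omega+\Sigma_a)\times(M+D_a)$, since $\Omega\times M'\sse R\sse\Omega\times M$.
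\item A sum that involves a helper cell fills a whole cell, and the set of cells filled in this way does not depend on $X$. It includes all the covered cells and no target cell.
\item For $a\neq b$, sums of the slices at $e_a$ and $e_b$ lie in covered cells or in the target cell $\gamma_{ab}$. In the target cell they give exactly $X_a+X_b$.
\item The remaining sums involve only $R$ and the point $(e_0,0,0)$.
\end{itemize}
So outside the target cells, $A(X)+A(X)$ does not depend on $X$. Let $S^\circ$ be this sumset for the choice $X_a=D_a$. If $X$ is an exact solution then $S=A(X)+A(X)$, which proves Item 1.

We record the slices of $S$. We have $S_{e_0}=R$ and $S_{e_a}\sse(\Omega+\Sigma_a)\times M_a$ for $a\in[k]$. If $(\gamma,\sigma)$ is a helper cell, then $S_\gamma=(\Omega+\sigma)\times G$. For $\gamma\in\Lambda$ we have $|S_\gamma|\ge|R|>|G|$. For $\gamma\notin\Lambda\cup\{0\}$ we have $S_\gamma\sse(\Sigma_1+\dots+\Sigma_k)\times G$, and so $|S_\gamma|\le4^k|G|$.

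\medskip\noindent{\bf Item 2.}
Suppose that $|S\triangle(A+A)|\le\delta|G|\le|G|$. We must find a $\delta$-solution. By (R3), some slice of $A$ has more than $L|G|$ points. Translating $A$ does not change $A+A$, so we may assume that this slice is $A_0$. If $A_\gamma$ is nonempty, then $|S_\gamma|>L|G|-|G|=4^k|G|$. Hence $A$ uses only labels in $\Lambda\cup\{0\}$.

It follows that $(A+A)_\gamma=A_0+A_\gamma$ for every $\gamma\in\Lambda$, and therefore $A_\gamma\ne\emptyset$. Since $A_{e_1}\ne\emptyset$ and $|S_{e_0+e_1}|\le4^k|G|$, we get $|A_{e_0}|\le L|G|$. Now (R4) gives $|A_0|>(1/2-\eta)|P|$. Translate $A$ again, preserving labels, so that $A_{e_0}$ contains $0$. Then $|A_0\setminus R|\le|G|$, and (R1) gives $|R\setminus A_0|\le3\eta|P|$. Consequently
\begin{equation}\label{eq:anchor}
|(R+x)\setminus S_\gamma|\le4\eta|P|<\mu|P|/3\qquad\text{for all $\gamma\in\Lambda$ and $x\in A_\gamma$.}
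\end{equation}

Let $x=(\sigma,g)\in A_{e_a}$ with $a\in[k]$. If $\sigma\notin\Sigma_a$, then at least a third of $\Omega+\sigma$ lies outside $\Omega+\Sigma_a$. If $g\notin D_a$, then \eqref{eq:M} applies. In either case at least $\mu|P|$ points of $P+x$ lie outside $(\Omega+\Sigma_a)\times M_a$, and (R2) contradicts \eqref{eq:anchor}. Thus $A_{e_a}\sse\Sigma_a\times D_a$. In the same way, $A_\gamma\sse\{\sigma\}\times G$ for every helper cell $(\gamma,\sigma)$.

Put $X_a=\{g:(e_a,0,g)\in A\}\sse D_a$, and let $\{a,b\}\in\mathcal P$. Apart from $e_a$ and $e_b$, the only pairs of labels in $\Lambda\cup\{0\}$ that sum to $e_a+e_b$ are the pairs of helper labels of a covered cell. Their sums land in that covered cell. Since $\Sigma_a\cap\Sigma_b=\{0\}$, the content of $A+A$ in the target cell $\gamma_{ab}$ is exactly $X_a+X_b$. So $X$ is a $\delta$-solution.
\end{proof}

\section{Lower Bound for Testing Sumsets}

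In this section we prove Theorem~\ref{thm:main}. Let $K$ be the least integer with $(1-1/16000)^K\le1/100$, and put $\alpha=1/(8K)$. Let $q$ be the power of two in $[\sqrt n,2\sqrt n)$. Put $d=\lfloor\alpha q/2000\rfloor$ and $W=\F_2^d$.

Fix a constant $\beta\in(0,1/2)$ with $H(\beta)<\alpha/4000$, and put $r=\lfloor\beta q\rfloor$. Since $\sum_{i<r}\binom qi<2^d$, we can greedily choose vectors $v_j\in W$, for $j\in\F_q^*$, such that any $r$ of them are linearly independent. We work in
\[
G=W\times\F_q\times\F_q\times Z,\qquad\text{where}\qquad Z=\F_q\times\F_2^{\F_q^*}\times Y.
\]
Here $Y$ is an $\F_2$-vector space chosen so that $\dim G=n-m$, with $m$ the constant of Lemma~\ref{lem:reduction}. Thus $\dim Y=n-O(\sqrt n)$. We write points of $G$ as $(w,x,u,z)$ with $z=(i,h,y)$. We view $(x,u)$ as a point of the plane $\F_q^2$, and we call $i$ the \emph{address} of $z$.

Our sum system has four unknowns $B,C,T,U$, which are confined to the subspaces
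\[
D_B=G,\qquad D_C=\{w=0,\ x=0\},\qquad D_T=\{i=0\},\qquad D_U=\{z=0\}.
\]
These satisfy the hypothesis of Lemma~\ref{lem:reduction}. Identify $D_C$ with $D=\F_q\times Z$, and let
\[
I=\{(u,i,h,y)\in D: i\ne0,\ h_i=1\},
\]
so that $|I|\ge|D|/3$. We will fix a function $\rho:I\to\{0,1\}$ in Lemma~\ref{lem:heavy}. It has the property that $\rho(u,i,h,\cdot)$ is never identically zero. Given functions $c_j:Z\to\F_2$ for $j\in\F_q^*$, the three targets are
\begin{align*}
S_{BU}&=G,\\
S_{BT}&=\{u=0\}\cup\{(w,x,jx,z): j\in\F_q^*,\ x\ne0,\ \ip{v_j}{w}=c_j(z)\},\\
S_{CT}&=\{i\ne0,\ h_i=0\}\cup\{i\ne0,\ h_i=1,\ \ip{v_i}{w}=0,\ \rho(u+ix,z)=1\}.
\end{align*}
Let $S\sse\F_2^n$ be the set that Lemma~\ref{lem:reduction} produces. A query to $S$ can be answered by reading at most one bit $c_j(z)$.

\begin{definition}
To draw from $\Dyes$, choose a uniformly random function $\phi:Z\to W$ and independent uniform $g_j\in Y$. Let $t_j=(0,e_j,g_j)\in Z$, where $e_j$ is the $j$-th unit vector, and set $c_j(z)=\ip{v_j}{\phi(z+t_j)}$. To draw from $\Dno$, choose all the bits $c_j(z)$ independently and uniformly.
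\end{definition}

\begin{proposition}\label{prop:yes}
Under $\Dyes$, the system always has an exact solution.
\end{proposition}

\begin{proof}
Take $U=D_U$, $B=\{(\phi(z),0,0,z):z\in Z\}$ and $T=T_0\cup\bigcup_{j\ne0}T_j$, where
\[
T_0=\{(w,x,0,(0,0,y)):w\in W,\ x\in\F_q,\ y\in Y\},\qquad
T_j=\{(w,x,jx,t_j):\ip{v_j}{w}=0,\ x\in\F_q\}.
\]
Then $B+U=G$, $B+T_0=\{u=0\}$, and $B+T_j=\{(w,x,jx,z):\ip{v_j}{w}=c_j(z)\}$. So $B+T=S_{BT}$.

Let $C=\bigcup_{i\ne0}C_i$, where $C_i$ consists of the points $(0,0,u,z+t_i)$ such that $(u,z)\in I$ has address $i$ and $\rho(u,z)=1$. Every point of $C_i$ has address $i$ and has $h_i=0$. The set $C_i+T_i$ is exactly the part of $S_{CT}$ with address $i$ and $h_i=1$. For $j\ne i$, the set $C_i+T_j$ lies in the region with address $i$ and $h_i=0$. Finally, $C_i+T_0$ fills that region, because $\rho(u,i,h,\cdot)$ is never identically zero. So $C+T=S_{CT}$.
\end{proof}

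\begin{proposition}\label{prop:no}
There is an absolute constant $\delta>0$ such that, with probability $1-o(1)$ under $\Dno$, the system has no $\delta$-solution.
\end{proposition}

We first deduce the theorem, and then prove Proposition~\ref{prop:no} in Section~\ref{sec:no}. The argument below extends the collision argument of \cite{CNRSZ} from pairs to $(r+1)$-tuples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} and the two propositions, $S$ is a sumset under $\Dyes$, and is $2^{-m}\delta$-far with probability $1-o(1)$ under $\Dno$. Consider a deterministic adaptive algorithm that reads at most $M$ of the bits $c_j(z)$.

Fix the shifts $g_j$, and assign the bit $c_j(z)$ to the \emph{group} $z+t_j\in Z$. Each group contains one bit for each $j$. Under $\Dyes$ different groups are independent, and any $r$ bits of one group are independent and uniform. So a transcript that reads at most $r$ bits from each group is equally likely under the two distributions.

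The total variation distance between the transcripts is therefore at most the probability that some group is read $r+1$ times, when the answers come from $\Dno$ and the shifts are drawn independently of them. Condition on the answers, which fixes the queries. A given set of $r+1$ queries with distinct indices $j$ lies in a given group with probability at most $|Y|^{-(r+1)}$. So the distance is at most $|Z|(M/|Y|)^{r+1}$. This is at most $1/100$ whenever
\[
M\le|Y|\cdot(100|Z|)^{-1/(r+1)}=2^{n-O(\sqrt n)}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:no}}\label{sec:no}

Call a slope $j\in\F_q^*$ \emph{heavy} for $T$ if, for some $u_j\in\F_q$ and $z_j\in Z$, the set
\begin{equation}\label{eq:line}
\{(w,x,jx+u_j,z_j):w\in W,\ x\in\F_q\}
\end{equation}
contains at least $\alpha q|W|$ points of $T$. The purpose of the target $S_{CT}$ is to force many heavy slopes. Put $\delta_0=1/(300(K+4))$.

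\begin{lemma}\label{lem:heavy}
There is a function $\rho$, with $\rho(u,i,h,\cdot)$ never identically zero, for which the following holds. If $C\sse D_C$, $T\sse D_T$ and $\dist(C+T,S_{CT})\le\delta_0$, then at least $q/20$ slopes are heavy for $T$.
\end{lemma}

\begin{proof}
We show that if few slopes are heavy, then $\rho$ can be approximately recovered from a small part of $C$.

Let $\omega=(w,x)$, and let $p=(u,z)\in I$ have address $i$. Put $p^\omega=(u+ix,z)$, and call $\omega$ \emph{active} for $p$ if $\ip{v_i}{w}=0$. Exactly half of all $\omega$ are active for $p$. For these, $(\omega,p^\omega)\in S_{CT}$ if and only if $\rho(p)=1$.

A \emph{decoder} consists of points $\omega_1,\dots,\omega_K$, subsets $T^1,\dots,T^K$ of $\{i=0\}\sse D$, and a set $C'\sse D$. It defines a function $\hat\rho:I\to\{0,1\}$ as follows: $\hat\rho(p)=1$ if, for some $\ell$, the point $\omega_\ell$ is active for $p$ and $p^{\omega_\ell}\in C'+T^\ell$. The number of decoders with $|C'|\le|D|/500$ is at most
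\[
(q|W|)^K\cdot2^{K|D|/q}\cdot2^{H(1/500)|D|}\le2^{0.1|I|}.
\]
Since $H(1/4)<0.82$, with high probability a uniformly random $\rho$ disagrees with every one of them on more than $|I|/4$ points. With high probability it also satisfies the non-vanishing condition. Fix such a $\rho$.

Suppose that $\dist(C+T,S_{CT})\le\delta_0$ and that fewer than $q/20$ slopes are heavy. Let $T^\omega=\{p\in D:(\omega,p)\in T\}$. Form a random decoder by choosing the $\omega_\ell$ independently and uniformly, setting $T^\ell=T^{\omega_\ell}$, and putting each point of $C$ in $C'$ independently with probability $1/2000$. We bound the expected number of $p$ with $\hat\rho(p)\ne\rho(p)$.
\begin{itemize}
\item At most $|I|/15$ points $p$ have an address that is a heavy slope.
\item If $\rho(p)=0$ and $\hat\rho(p)=1$, then some $(\omega_\ell,p^{\omega_\ell})$ lies in $(C+T)\setminus S_{CT}$. The expected number of such $p$ is at most $K\delta_0|D|$.
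\item At most $4\delta_0|D|$ points $p$ with $\rho(p)=1$ have $p^\omega\notin C+T^\omega$ for at least half of their active $\omega$.
\item Consider any other $p$ with $\rho(p)=1$, and let $i$ be its address. At least a quarter of all $\omega$ are active and admit a point $b(\omega)\in C$ with $p^\omega+b(\omega)\in T^\omega$. For fixed $b$, the points $(\omega,p^\omega+b)$ form a set of the form \eqref{eq:line} with slope $i$. As $i$ is not heavy, each $b$ equals $b(\omega)$ for less than an $\alpha$ fraction of all $\omega$. So, whatever the earlier draws were, $\omega_\ell$ yields a new point $b(\omega_\ell)$ with probability at least $1/4-K\alpha=1/8$. That point lies in $C'$ with probability $1/2000$. Hence $\Pr[\hat\rho(p)=0]\le(1-1/16000)^K\le1/100$.
\end{itemize}
The total is at most $(1/15+2/100)|I|<|I|/10$. By Markov's inequality, there are more than $|I|/4$ disagreements with probability at most $2/5$, and $|C'|>|D|/500$ with probability at most $1/4$. Some outcome avoids both events, contrary to the choice of $\rho$.
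\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
A \emph{pattern} is a family $(F_j)_{j\in J}$, where $J\sse\F_q^*$ has size $\lceil q/20\rceil$ and each $F_j$ is a subset of size $\lceil\alpha q|W|\rceil$ of a set of the form \eqref{eq:line} with slope $j$. Its total size is $\Phi=\sum_j|F_j|\ge\alpha q^2|W|/20$. There are $\exp(2^{O(\sqrt n)})$ patterns.

Fix a pattern. For $b\in G$, let $\err(b)$ be the number of pairs $(j,\xi)$ such that $\xi\in(b+F_j)\setminus S_{BT}$ and $\xi$ has $x\ne0$ and $u\ne0$. A line of nonzero slope meets each axis once. So all but at most $2|W|\le|F_j|/2$ points of $b+F_j$ have $x,u\ne0$. Such a point $(w,x,u,z)$ lies outside $S_{BT}$ with probability $1/2$, according to the single bit $c_{u/x}(z)$. Hence $\E[\err(b)]\ge\Phi/4$.

One bit $c_\ell(z)$ governs at most $q|W|$ pairs with $j=\ell$, and at most $|W|$ pairs for each other $j$. So it governs at most $2q|W|$ pairs in all. McDiarmid's inequality gives
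\[
\Pr[\err(b)<\Phi/8]\le\exp\Big(-\frac{2(\Phi/8)^2}{2q|W|\,\Phi}\Big)\le e^{-\alpha q/1280}.
\]
Call $z\in Z$ \emph{bad} if some $b$ with last coordinate $z$ has $\err(b)<\Phi/8$. By the choice of $d$, this has probability at most $q^22^de^{-\alpha q/1280}\le1/8$. There are fewer than $q|Z|$ bits, and each affects the status of at most $q$ points $z$. So more than $|Z|/4$ points are bad with probability at most $\exp(-|Z|/(32q^3))$. Since $|Z|=2^{n-O(\sqrt n)}$, a union bound shows that with probability $1-o(1)$ every pattern has at most $|Z|/4$ bad points. Assume that this holds.

Let $(B,C,T,U)$ be a $\delta$-solution with $\delta\le\delta_0$. By Lemma~\ref{lem:heavy}, $T$ contains a pattern. Since $B+U$ covers at least $3/4$ of $G$ and $U\sse\{z=0\}$, the set $B$ has a point above at least $3/4$ of all $z\in Z$. Choose one point $b(z)\in B$ above each such $z$ that is not bad. There are at least $|Z|/2$ of these. Let $\tau(\xi)$ be the number of pairs $(z,j)$ with $\xi\in b(z)+F_j$. Then
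\[
\sum_{\xi\notin S_{BT}}\tau(\xi)\ge\frac{|Z|}2\cdot\frac\Phi8\ge\frac{\alpha}{320}|G|.
\]
Above each point of $Z$ lies at most one set $b(z)+F_j$ for each $j$. Each of these sets has at most $q|W|$ points, and two of different slopes share at most $|W|$ points. Therefore $\sum_\xi\tau(\xi)^2\le2q^2|W||Z|=2|G|$. By the Cauchy--Schwarz inequality,
\[
|(B+T)\setminus S_{BT}|\ge\tfrac12(\alpha/320)^2|G|.
\]
So there is no $\delta$-solution for $\delta=\min\{\delta_0,\frac13(\alpha/320)^2\}$.
\end{proof}

\section{Optimally Refuting Sumsets}

In this section we prove Theorem~\ref{thm:one-sided}.

\subsection{Upper Bound}

Put $c=1/250$ and $M=N^{1-c}$. We begin with a structural lemma. It is related to Ellenberg's theorem \cite{Ell17} that a sumset is a union of two sumsets, each with one small summand. We also need a set $C$ that contains the rest of the root and has a short description. To get it we use the idea behind graph containers \cite{KW82}.

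\begin{lemma}\label{lem:structure}
There is a family of $2^{O(nM)}$ triples $(T,C,E)$ of subsets of $\F_2^n$, each satisfying $|T|,|E|\le M$ and $C+C\sse(T+T)\cup E$, such that every $A\sse\F_2^n$ satisfies $T\sse A\sse T\cup C$ for some triple in the family.
\end{lemma}

\begin{proof}
For $A=\emptyset$ use three empty sets. Otherwise, let $F$ consist of one fixed point of $A$ and a random sample of $A$ at rate $N^{-1/4}$. A nonzero point with at least $N^{3/4}$ representations as $a+a'$ is missing from $F+F$ with probability at most $\exp(-N^{1/4}/2)$. So we may fix $F$, of size at most $2N^{3/4}$, such that $F+F$ contains $0$ and all these points. Call $x$ and $y$ \emph{adjacent} if $x+y\notin F+F$. At most $N^{7/4}$ ordered pairs in $A$ are adjacent.

Take a second sample $F'\sse A$ at rate $N^{-1/4}$. Write $\deg_X(b)$ for the number of neighbors of $b$ in $X$. By concentration we may fix $F'$, of size at most $2N^{3/4}$, such that $|N^{1/4}\deg_{F'}(b)-\deg_A(b)|\le N^{7/8}$ for all $b\in\F_2^n$. Define
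\[
C_1=\{b\in\F_2^n:N^{1/4}\deg_{F'}(b)\le2N^{7/8}\},\qquad C_2=\{b\in C_1:\deg_{C_1}(b)\le N^{15/16}\}.
\]
Points outside $C_1$ have $\deg_A\ge N^{7/8}$, so $|A\setminus C_1|\le N^{7/8}$. Points of $C_1$ have $\deg_A\le3N^{7/8}$, so at most $3N^{15/16}$ points of $A$ have $\deg_{C_1}>N^{15/16}$. Thus $|A\setminus C_2|\le4N^{15/16}$.

At most $N^{31/16}$ ordered pairs in $C_2$ are adjacent. Apply Theorem~\ref{thm:removal} to $C_2$, $C_2$ and the complement of $F+F$. We obtain a set $E$ of at most $4N^{1-1/224}$ points such that $C=C_2\setminus E$ satisfies $C+C\sse(F+F)\cup E$. We may take $(C,E)$ to be a function of $(F,F')$.

Finally, put $T=F\cup(A\setminus C)$. The triple $(T,C,E)$ is determined by $F$, $F'$ and $T$, each of which has size at most $M$.
\end{proof}

For any such triple,
\begin{equation}\label{eq:AT}
T\sse A\sse T\cup C\quad\Longrightarrow\quad A+T\ \sse\ A+A\ \sse\ (A+T)\cup E.
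\end{equation}

\medskip\noindent{\bf The tester.}
Let $p=C_0/(\eps^2n)$, where $C_0$ is a large absolute constant. If $p\ge1$, query every point and decide exactly. Otherwise, put each point in $Q$ independently with probability $p$. If $|Q|>2pN$, accept. If not, query $Q$, and reject exactly when $Q$ is a $0$-certificate.

\begin{proof}[Proof of Part (1) of Theorem~\ref{thm:one-sided}]
The tester is non-adaptive and one-sided, and it obeys the query bound. We may assume that $p<1$. Then $n$ is large, $1/p$ and $1/\eps$ are at most $n$, and $|Q|\le2pN$ with probability $1-o(1)$.

Let $S$ be $\eps$-far, let $Z$ be its complement, and put $L=6n/p$. Call $A$ \emph{consistent} if $(A+A)\cap Q=S\cap Q$. We show that with probability $1-o(1)$ no set is consistent.

\medskip\noindent{\bf Step 1: a short list of guesses.}
With probability $1-o(1)$, the following holds for all sets $T\sse K\sse\F_2^n$:
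\begin{equation}\label{eq:occam}
(K+T)\cap Z\cap Q=\emptyset\quad\Longrightarrow\quad|(K+T)\cap Z|\le L|K|/2.
\end{equation}
Indeed, there are at most $(2N)^k$ pairs with $|K|=k\ge1$, and each fails with probability at most $(1-p)^{Lk/2}\le e^{-3nk}$.

A \emph{guess} is a tuple $(T,C,E,K)$ in which $(T,C,E)$ belongs to the family of Lemma~\ref{lem:structure}, $T\sse K$, $|K|\le2M$, and $|(K+T)\cap Z|\le LM$. There are $2^{O(nM)}$ guesses. The \emph{candidates} of a guess are the points of
\[
\mathcal C=\{b\in T\cup C:\ |(b+T)\cap Z_0|\le L\},\qquad\text{where }Z_0=Z\setminus(K+T).
\]
Say that $A$ \emph{fits} the guess if $T\sse A\sse\mathcal C$.

If \eqref{eq:occam} holds, then every consistent $A$ fits some guess. To see this, take the triple of $A$ and start with $K=T$. While some $a\in A$ would add more than $L$ points to $(K+T)\cap Z$, add it to $K$. Since $K+T\sse A+A$, the final set satisfies
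\[
L(|K|-|T|)\le|(K+T)\cap Z|\le L|K|/2.
\]
So $|K|\le2|T|$, the tuple is a guess, and $A$ fits it.

Now fix a guess. It suffices to show that some consistent set fits it with probability at most $\exp(-N^{1-c/2}/\mathrm{poly}(n))$.

\medskip\noindent{\bf Step 2: many points are expensive to cover.}
Nothing in this step depends on $Q$. Obtain $Z_1$ from $Z_0$ by deleting every point that lies in $b+T$ for more than $8L/\eps$ candidates $b$. At most $\eps N/8$ points are deleted. For $b\in\mathcal C$ put $Z_b=(b+T)\cap Z_1$. Then $|Z_b|\le L$, and $Z_b=\emptyset$ for $b\in T$.

Start with $A^*=T$. While some candidate $b$ would add more than $(4/\eps)|Z_b|$ points to $(A^*+T)\cap S$, add it to $A^*$. At the end, $\sum_{b\in A^*}|Z_b|\le\eps N/4$. Put $U=S\setminus((A^*+T)\cup E)$. By \eqref{eq:AT},
\[
\eps N\le|S\triangle(A^*+A^*)|\le|U|+2|E|+LM+\eps N/8+\eps N/4.
\]
Hence $|U|\ge\eps N/2$. By the stopping rule,
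\begin{equation}\label{eq:gain}
|(b+T)\cap U|\le(4/\eps)|Z_b|\qquad\text{for all }b\in\mathcal C.
\end{equation}
For $x\in U$, let $\mathcal C_x=\{b\in\mathcal C:x\in b+T\}$. By \eqref{eq:gain}, $Z_b\ne\emptyset$ for every $b\in\mathcal C_x$, so we may define $w(x)=\sum_{b\in\mathcal C_x}1/|Z_b|$. Again by \eqref{eq:gain}, $\sum_{x\in U}w(x)\le4N/\eps$. So the set $U'=\{x\in U:w(x)\le16/\eps^2\}$ has at least $\eps N/4$ points.

\medskip\noindent{\bf Step 3: the sample refutes the guess.}
For $x\in U'$, let $\mathcal E_x$ be the event that $x\in Q$ and that $Q$ meets $Z_b$ for every $b\in\mathcal C_x$. Suppose that $\mathcal E_x$ occurs and that a consistent set $A$ fits the guess. Then $x\in A+A$ and $x\notin E$, so \eqref{eq:AT} gives a point $b\in A\cap\mathcal C_x$. But $b+T\sse A+A$ contains a point of $Z\cap Q$, a contradiction.

For $u>0$ we have $1-e^{-u}\ge u/(1+u)\ge e^{-1/u}$. So Harris's inequality gives
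\[
\Pr[\mathcal E_x]\ge p\prod_{b\in\mathcal C_x}\big(1-e^{-p|Z_b|}\big)\ge p\,e^{-w(x)/p}\ge p\,e^{-16n/C_0}\ge pN^{-c/2},
\]
provided that $C_0\ge50/c$.

The event $\mathcal E_x$ depends only on the restriction of $Q$ to $I_x=\{x\}\cup\bigcup_{b\in\mathcal C_x}Z_b$. Since $|\mathcal C_x|\le Lw(x)$, we have $|I_x|\le1+16L^2/\eps^2$. Each point of $Z_1$ lies in at most $8L/\eps$ sets $Z_b$, and by \eqref{eq:gain} each $b$ lies in at most $4L/\eps$ sets $\mathcal C_x$. So each $I_x$ meets only $\mathrm{poly}(n)$ others, and we can choose $N/\mathrm{poly}(n)$ of the sets $I_x$ that are pairwise disjoint. The corresponding events are independent. The probability that none of them occurs is at most $\exp(-N^{1-c/2}/\mathrm{poly}(n))$, as required.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Part (2) of Theorem~\ref{thm:one-sided}]
Let $V$ be a subspace of codimension $6$. There are $2^{63N/64}$ sets that contain $V$, and $1/2+H(0.1)<63/64$. By Theorem~\ref{thm:count}, some set $S\supseteq V$ is $0.1$-far. Let $|Q|\le2^{-22}N/n$. We construct a sumset that agrees with $S$ on $Q$.

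Put $Z=Q\setminus S$, which is disjoint from $V$. Choose $2n$ independent uniform points from each of the $63$ cosets other than $V$. Call them $t_1,\dots,t_k$, where $k=126n$, and let $T$ be the set that they form. Note that $k|Z|/|V|\le2^{-9}$. Put
\[
B=V\setminus(Z+T),\qquad A=B\cup T.
\]
Since $|B|>|V|/2$, we have $B+B=V$. By definition, $B+T$ avoids $Z$. It remains to arrange that (i) $T+T$ avoids $Z$, and that (ii) $B+T$ contains $(S\cap Q)\setminus V$.

Exposing the $t_i$ one at a time shows that (i) holds with probability at least $(1-2^{-9})^k\ge2^{-n/2}$.

For (ii), fix $x\in(S\cap Q)\setminus V$, and suppose that $x\notin B+T$. Then each of the $2n$ indices $i$ with $t_i\in x+V$ has a partner $i'$ with $t_i+t_{i'}\in x+Z$. Here $i'\ne i$, because $x\notin Z$. Scan these indices in order, and select the pair $(i,i')$ whenever $i$ does not occur in a pair selected earlier. At least $n$ pairs are selected, and there are at most $2^{2n}k^n$ possibilities for the list of the first $n$.

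In a fixed list, each $t_i$ is independent of its partner and of the points in earlier pairs. So all $n$ relations hold with probability at most $(|Z|/|V|)^n$. Summing over $x$ and over lists, (ii) fails with probability at most $2^n\cdot2^{2n}\cdot2^{-9n}<2^{-n/2}$. Thus some choice of $T$ satisfies both (i) and (ii).
\end{proof}

\section{Lower Bound for Non-Adaptive Testers}

In this section we prove Theorem~\ref{thm:nonadaptive}. We use two auxiliary lemmas, both proved in Appendix~\ref{app}. The first is a variant of the dual polynomial for OR \cite{Spa08}. The second follows from the potential function method of Jaber, Kumar and Zuckerman \cite{JKZ25}.

\begin{lemma}\label{lem:moments}
For every $r\geq1$ there are distributions $\nu_\yes$ and $\nu_\no$ on $\{0,1,\dots,(r+1)^4\}$ whose first $r$ moments agree, such that $\nu_\yes(0)=0$ and $\nu_\no(0)\ge3/7$. The second moment of $\nu_\no$ is at most an absolute constant $\Lambda\ge1$.
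\end{lemma}

\begin{lemma}\label{lem:hash}
Let $\ell\le n/2$, and let $Q\sse\F_2^n$ have size at most $2^{n-\ell}$. With probability $1-o(1)$, every coset of a uniformly random $\ell$-dimensional subspace contains at most $2n$ points of $Q$.
\end{lemma}

Put $r=2n$, and let $q$ be the least power of two that is at least $(r+1)^4$. Let $G=\F_q^3\times Y$ have dimension $n-m$, where $m$ comes from Lemma~\ref{lem:reduction}, and write its points as $(x,u,j,y)$. Fix a constant $\theta\le1/(8\Lambda)$ that is a power of $1/2$, and a set $X\sse\F_q$ of size $\theta q$. Also fix $\Xi\sse\F_q$ with $|(\Xi+t)\setminus\Xi|\ge q/5$ for all $t\ne0$; a random set has this property.

\begin{definition}
Let $\nu$ be $\nu_\yes$ or $\nu_\no$. For each $(x,y)\in X\times Y$ independently, draw $\lambda\sim\nu$ and choose a uniformly random $\lambda$-element subset of the column $\{x\}\times\F_q$. Let $\Pi_y\sse\F_q^2$ be the union of the sets chosen for $y$.
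\end{definition}

The sum system has five unknowns, which are confined to
\begin{gather*}
D_B=\{j=0\},\qquad D_C=\{x=j=0\},\qquad D_T=\{y=0\},\\
D_U=\{x=0,\ y=0\},\qquad D_V=\{u=0,\ y=0\}.
\end{gather*}
Its targets are $S_{CV}=\{u\in\Xi\}$, $S_{CT}=\{u+jx\in\Xi\}$, $S_{BU}=\{x\in X\}$, and
\[
S_{BT}=\{(x,u,j,y):\text{ the line of slope $j$ through $(x,u)$ meets }\Pi_y\}.
\]

\begin{proposition}\label{prop:na}
Under $\nu_\yes$ the system has an exact solution. Under $\nu_\no$, with probability $1-o(1)$, it has no $\delta$-solution for $\delta=\theta/100$.
\end{proposition}

\begin{proof}
Under $\nu_\yes$, every $\Pi_y$ meets every column indexed by $X$. So an exact solution is given by $U=D_U$, $V=D_V$ and
\[
B=\{(x,u,0,y):(x,u)\in\Pi_y\},\quad C=\{(0,u,0,y):u\in\Xi\},\quad T=\{(x,jx,j,0):x,j\in\F_q\}.
\]

Under $\nu_\no$, call $y$ \emph{typical} if $|\Pi_y|\le q/4$ and $\Pi_y$ misses at least $\theta q/3$ of the columns indexed by $X$. By Chebyshev's inequality each $y$ is typical with probability $1-o(1)$. So with probability $1-o(1)$, at least $3/4$ of all $y$ are typical. Assume this, and let $(B,C,T,U,V)$ be a $\delta$-solution.

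The target $S_{CV}$ shows that $C$ contains all but at most $\delta q|Y|$ of the points $(0,u,0,y)$ with $u\in\Xi$. Fix $(x,j)$ with $(x,jx,j,0)\notin T$. Then $T$ either has no point $(x,t,j,0)$, or has one with $t\ne jx$. In both cases $C+T$ and $S_{CT}$ differ in at least $(1/5-\delta)q|Y|\ge q|Y|/10$ points with these values of $x$ and $j$. So there are at most $10\delta q^2$ such pairs $(x,j)$. Call a slope $j$ \emph{good} if $(x,jx,j,0)\in T$ for at least $q/2$ values of $x$. All but at most $20\delta q\le q/4$ slopes are good.

The target $S_{BU}$ shows that $B$ misses at most $\delta q|Y|$ of the columns indexed by $X\times Y$. So for at least $3/4$ of all $y$, it misses at most $\theta q/6$ of them. Hence at least half of all $y$ are typical and admit $k=\lceil\theta q/6\rceil$ points of $B$ in distinct columns missed by $\Pi_y$.

Fix such a $y$. Each of these $k$ points lies on at least $q/2$ lines that have good slope and miss $\Pi_y$. Two points share at most one line, so there are at least $kq/2-k^2/2\ge kq/4$ such lines in all. Each of them contributes at least $q/2$ points to $(B+T)\setminus S_{BT}$. These contributions are disjoint, because the coordinate $j$ records the slope. Summing over $y$ gives at least $\theta|G|/96>\delta|G|$ points, a contradiction.
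\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Obtain $\Dyes$ and $\Dno$ by applying Lemma~\ref{lem:reduction} to the system and then applying a uniformly random invertible linear map of $\F_2^n$. Such a map preserves the distance to the family of sumsets. By Proposition~\ref{prop:na}, $\Dyes$ is supported on sumsets and $\Dno$ is $2^{-m}\delta$-far with probability $1-o(1)$.

Fix a set of at most $2^n/q^3=\Theta(2^n/n^{12})$ queries. By Lemma~\ref{lem:hash}, with probability $1-o(1)$ over the linear map, for each $y$ at most $r$ of the queries ask about points $(x,u,j,y)$ of the target $S_{BT}$. The answers to these are determined by the intersection of $\Pi_y$ with at most $r$ non-vertical lines, and hence by at most $r$ points in each column.

Given $\lambda$, the probability of any membership pattern on at most $r$ points of a column is a polynomial in $\lambda$ of degree at most $r$. Its expectation is therefore the same under $\nu_\yes$ and $\nu_\no$. The columns are independent, so for such a linear map the answers have the same distribution in the two cases.
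\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:moments} and~\ref{lem:hash}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Put $R=r+1$. For $0\le i\le R$ let $\omega_i=\prod_{l\ne i}(i^4-l^4)^{-1}$, where $l$ ranges over $\{0,\dots,R\}$. By Lagrange interpolation, $\sum_i\omega_if(i^4)=0$ for every polynomial $f$ of degree at most $r$. The signs of the $\omega_i$ alternate.

Let $\nu_\no$ give $i^4$ mass proportional to $|\omega_i|$ for even $i$, and let $\nu_\yes$ do the same for odd $i$. Taking $f=1$ shows that the two normalizing constants are equal. Hence the first $r$ moments agree.

For $i\ge1$, with products over $l\in[R]\setminus\{i\}$,
\[
\Big|\frac{\omega_i}{\omega_0}\Big|
=\prod_l\frac{l^2}{|l^2-i^2|}\cdot\prod_l\frac{l^2}{l^2+i^2}
\le\frac{2(R!)^2}{(R-i)!\,(R+i)!}\cdot2^{-(i-1)}\le2^{2-i}.
\]
So $\nu_\no(0)\ge1/(1+4/3)=3/7$, and the second moment of $\nu_\no$ is at most $\sum_{i\ge1} i^82^{2-i}$.
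\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Draw $v_1,\dots,v_\ell$ independently and uniformly from $\F_2^n$. They are linearly independent with probability $1-o(1)$, and in that case their span $V$ is a uniformly random $\ell$-dimensional subspace.

Let $f_0$ equal $2$ on $Q$ and $1$ elsewhere. Put $f_i(x)=f_{i-1}(x)f_{i-1}(x+v_i)$ and $\psi_i=\ln\E_x[f_i(x)]\ge0$. Averaging over $v_i$ gives $\E_{v_i}[e^{\psi_i}]=e^{2\psi_{i-1}}$. By Jensen's inequality, $\E[\psi_\ell]\le2^\ell\psi_0\le2^\ell|Q|/N\le1$.

When the $v_i$ are independent, $f_\ell(x)=2^{|Q\cap(x+V)|}$. So a coset with more than $2n$ points of $Q$ forces $\psi_\ell\ge n\ln2$. By Markov's inequality this has probability $O(1/n)$.
\end{proof}

\end{document}
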